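\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}

\begin{document}

\title{Optimal optical control of magnetic Feshbach resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least spontaneous loss with which any number of optical fields, of
any strength and modulation, can produce a given change in the scattering
amplitude near a Feshbach resonance. At the total intensities of two-field
experiments in $^6$Li, the optimum reduces the light-induced width at a given
shift by factors of about 130 and 240. We show that a lossless link to a further
molecular state can outperform every purely optical method, and that its gain is
asymptotically the largest that the effective range allows. We extend the
relation between shift and loss to degenerate, strongly interacting gases.
\end{abstract}

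\maketitle

Light can shape the interactions of an ultracold gas on length and time scales
that are hard to reach with magnetic fields. It acts through excited molecular
states, which radiate. The value of optical control for few-body and many-body
physics therefore depends on how much tuning can be obtained for a given loss.

Single-field methods couple an excited molecular state either to the colliding
pair~\cite{Fedichev,Bohn} or to the closed-channel state of a magnetic
resonance~\cite{Bauer,Clark}. They limit the loss by detuning far from the
molecular line.

Two-field methods add a second ground state to form a molecular dark
state~\cite{Wu}. With this approach, Jagannathan et al.\ raised the lifetime of
an illuminated $^6$Li gas from 0.5~ms to 0.4~s and described the loss spectra of
a classical gas with a continuum-dressed state model~\cite{Jag}. Later work
imprinted interaction patterns~\cite{Arun} and treated pairing at finite
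momentum~\cite{Jie,He}. Intensity-modulated light has since been used to induce
new resonances and transparency windows~\cite{Wang}.

These schemes have been analyzed one at a time, leaving open the best that any
scheme can do. References~\cite{Wu,Jag} argue that a dark state improves the
tuning available for a given loss. Thalhammer et al.\ had found no such
improvement for a weakly driven two-color optical resonance~\cite{Thalhammer}.
The closest general result concerns a different quantity: Hope and Close showed
that no multilevel scheme improves the phase shift of a probe beam per
spontaneous emission~\cite{Hope}.

In this Letter, we solve the optimization problem for the scattering amplitude.
We prove a bound that needs no adiabatic elimination and holds for all resonance
widths, field strengths and modulations, and we show that it is attained. We then
find the further limit set by the effective range, together with a method that
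approaches it. Finally, we treat the degenerate gas, which Ref.~\cite{Jag} left
open and Ref.~\cite{He} studied in mean-field theory. Proofs are in the
Supplemental Material. We set $\hbar=1$.

Let $H_0$ describe two atoms of mass $m$ in the electronic ground manifold,
without the control light. It may contain any number of closed channels and has
one open $s$-wave channel. Its energy-normalized scattering state at relative
momentum $k$ is $\ket{\phi}$, with $S_0=e^{2i\delta_0}$. Fields of distinct
frequencies $\omega_j$ couple this manifold to a finite set of excited molecular
levels through $V(t)=\sum_jV_je^{-i\omega_jt}$. These levels have a positive
definite decay matrix $\hat\gamma$. In the scheme of Ref.~\cite{Jag}, a field of
Rabi frequency $\Omega_1$ couples the resonant state $\ket{g_1}$ to one excited
state $\ket{e}$, which decays at the rate $\gamma_e$. A field $\Omega_2$ couples
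$\ket{e}$ to a second ground state $\ket{g_2}$.

Let $S$ be the elastic $S$-matrix element with the light on, and $P$ the
probability of spontaneous emission per collision. Our main result is
\begin{equation}
|S-S_0|^2\le{\cal C}P\le{\cal C}\,(1-|S|^2),
\label{eq:main}
\end{equation}
where
\begin{equation}
{\cal C}=2\pi\sum_j\bra{\phi}V_j^\dagger\hat\gamma^{-1}V_j\ket{\phi}.
\label{eq:C}
\end{equation}
For the scattering amplitude $f$ and the two-body loss rate constant, this reads
$K_2\ge8\pi k|f-f_0|^2/(m{\cal C})$. The constant ${\cal C}$ is evaluated in the
state with the light \emph{off}. It contains no detunings, and a field that does
not act on $\ket{\phi}$, such as $\Omega_2$, does not contribute.

Equation~(\ref{eq:main}) confines $S/S_0$ to a disk with center $1/(1+{\cal C})$
and radius ${\cal C}/(1+{\cal C})$. A single field on a single line traces the
boundary as its frequency is scanned, and lower intensities fill the interior.
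When each field drives one line, ${\cal C}$ is linear in the intensities. The
optimum at fixed total intensity is then to put all of the light on the line with
the largest ${\cal C}$ per unit intensity.

Suppose that the light acts on $\ket{\phi}$ only through $\ket{g_1}$. At each
collision energy, any protocol gives the same $S$ as some complex displacement
$\Sigma=s-iw/2$ of that state, with shift $s$ and induced width $w$.
Equation~(\ref{eq:main}) becomes
\begin{equation}
w\ge\frac{4|\Sigma|^2}{\Gamma},\qquad\Gamma=\sum_j\frac{\Omega_j^2}{\gamma_j},
\label{eq:w}
\end{equation}
where the sum runs over the transitions driven from $\ket{g_1}$. Hence
$|s|\le\Gamma/4$, and the smallest possible width is
\begin{equation}
w_{\min}=\tfrac12\left(\Gamma-\sqrt{\Gamma^2-16s^2}\right)\simeq4s^2/\Gamma,
\label{eq:wmin}
\end{equation}
the last form holding for $|s|\ll\Gamma$.

The ideal two-field method satisfies Eq.~(\ref{eq:w}) with equality, but with
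$\Gamma=\Omega_1^2/\gamma_e$. It thus suppresses the loss only by suppressing
$\Sigma$, and the intensity $I_2$ of the second field buys no tuning. For
example, the 0.4~s lifetime of Ref.~\cite{Jag} implies an rms displacement of no
more than about 30~mG, for a resonance 300~G wide.

Moving $I_2$ to the first transition lowers the width at every attainable shift
by at least the factor $1+I_2/I_1$. This factor is about 130 for the shifted
narrow resonance of Ref.~\cite{Jag} and about 240 for Ref.~\cite{Arun}. In the
first case, the width at the observed 2.1~G shift falls from
$2\pi\times1.8$~MHz to $2\pi\times14$~kHz. The zero-energy tuning range of
${\rm Re}\,a$ grows from $\pm0.16\,a_{bg}$ to $\pm20\,a_{bg}$, where $a_{bg}$ is
the background scattering length. The cost is a detuning of several GHz.
Equation~(\ref{eq:w}) shows that no additional field or modulation improves on
these figures at that intensity.

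To do better, one must change $\ket{\phi}$, and this too has a limit. Write
$q=k\cot\delta$ with the light on and $q_0$ with it off. Let $\Pi$ project onto
the part of the ground manifold on which the light acts, with
$\sum_jV_j^\dagger\hat\gamma^{-1}V_j\le\Gamma\Pi/4$. Then
\begin{equation}
-{\rm Im}\,q\ge\frac{2\,|q-q_0|^2}{m\Gamma R}.
\label{eq:q}
\end{equation}
The length $R$ is the weight of that part in the light-off radial wave function,
normalized to $\sin(kr+\delta_0)/\sin\delta_0$ at large $r$. Suppose that the
open channel is free and unaffected by the light beyond a radius $b$. Then, on
resonance and at threshold,
\begin{equation}
R\le b-r_e/2,
\label{eq:R}
\end{equation}
where $r_e$ is the light-off effective range. These inequalities hold for every
resonance, natural or engineered. For light acting on $\ket{g_1}$ near resonance,
$R=R^*\equiv1/(mW|a_{bg}|)$, where $W=2\mu_B\Delta B$ is the resonance width in
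energy units.

Equation~(\ref{eq:q}) also settles the cost of controlling the effective range.
Changing it by $\delta r$ at fixed scattering length requires
$-{\rm Im}\,q\ge(\delta r)^2k^4/(2m\Gamma R)$ to leading order in $k$. The
two-field method attains this value at its dark point. For that task it is
optimal at a given $\Gamma$, and further fields cannot widen its transparency
window.

We now give a method that approaches Eqs.~(\ref{eq:q}) and~(\ref{eq:R}) together.
A lossless radio-frequency or microwave field, of Rabi frequency $\Omega_r$ and
detuning $d$, links $\ket{g_1}$ to a stable molecular state $\ket{g_3}$. Such
dressing is known by itself~\cite{Kaufman}, and magnetic modulation offers a
related tool~\cite{Guthmann}. Here it is used to place
$\kappa=\Omega_r^2/4d^2$ times more population in $\ket{g_3}$ than in
$\ket{g_1}$. A single optical field then acts on $\ket{g_3}$. The resulting
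displacement of the resonance obeys
\begin{equation}
w=\frac{4|\Sigma|^2}{\kappa\Gamma}.
\label{eq:dressed}
\end{equation}
For equal optical line strength and intensity, the maximum shift is $\kappa$
times larger than for any purely optical method acting through $\ket{g_1}$. The
width at a given shift is at least $\kappa$ times smaller. The effective range
becomes $-2(1+\kappa)R^*$ while $R=\kappa R^*$, so Eq.~(\ref{eq:R}) is saturated
for $\kappa\gg1$ and $\kappa R^*\gg b$.

The gain is largest for broad resonances. In $^6$Li, $R^*\simeq0.5\,a_0$, and a
gas with Fermi momentum $k_F=1/(4000\,a_0)$ tolerates $\kappa\simeq800$ before
$k_F\kappa R^*$ reaches $0.1$. We have not identified a state $\ket{g_3}$ with a
strong enough link in $^6$Li. That requires a coupled-channel calculation, so
Eq.~(\ref{eq:dressed}) is at present a result for the model.

The relation between shift and loss survives in a many-body system. For any state
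of the gas and any fields, the rate of spontaneous emission per unit volume is at
least $4n_g|\bar\Sigma|^2/\Gamma$. Here $n_g$ is the density of $g_1$ molecules
and $\bar\Sigma$ is their mean optical displacement. For a uniform two-field
pulse of duration $T$, we obtain the exact number of emissions,
\begin{equation}
N_{sc}=\frac{4}{\Gamma}\left(|\langle\Sigma\rangle|^2
+{\rm Var}\,\Sigma\right)\int_0^T\!N_g\,dt .
\label{eq:many}
\end{equation}
The mean and variance are taken over the energy and momentum spectrum of the
$N_g$ closed-channel molecules in the interacting gas. This spectrum takes the
place of the Boltzmann average of Ref.~\cite{Jag}. The variance is the excess
over the bound. It is small when $\Sigma$ is nearly constant across the spectrum,
as for a far-detuned field, and it remains at the dark point even when the mean
shift vanishes.

Like the model of Ref.~\cite{Jag}, these results assume the rotating-wave
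approximation, Markovian decay and a finite set of excited molecular lines.
Photon scattering by free atoms is an additional loss. It is proportional to the
total intensity at a given wavelength, which is why we compare schemes at equal
total intensity. Very far-detuned schemes~\cite{Clark} are covered only insofar
as a finite set of lines describes them.

In conclusion, we have determined the optimal tradeoff between tuning and loss
for optical control through molecular lines. It is fixed by the coupling of the
light to the light-off scattering state, and dark states and modulation cannot
improve it. The two-field experiments in $^6$Li lie two orders of magnitude from
this optimum at their total intensity. Lossless dressing can improve it further,
up to a limit set by the effective range.

\appendix
\section{Supplemental Material}
\subsection{Theory}

Until a photon is emitted spontaneously, the ground and excited components $\psi$
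and $c$ of the pair obey
\begin{align}
i\dot\psi&=H_0\psi+V^\dagger(t)\,c,\label{eq:psi}\\
i\dot c&=[H_e(t)-i\hat\gamma/2]\,c+V(t)\psi.\label{eq:c}
\end{align}
The Hermitian matrix $H_e(t)$ is arbitrary, and the rows of $V$ are short-ranged.
The norm decays at the emission rate $\|\hat\gamma^{1/2}c\|^2$. The bounds below
use Eq.~(\ref{eq:c}) only through this fact. They rest on a Cauchy--Schwarz
estimate weighted by the dissipation, an idea also used to bound the optical
response of absorbing bodies~\cite{Miller}.

We begin with pulses of arbitrary shape. Let $c(0)=0$, and let $\psi_0(t)$ be the
light-off evolution of the normalized state $\psi(0)$. Equation~(\ref{eq:psi})
gives
\begin{equation}
\frac{d}{dt}\langle\psi_0|\psi\rangle
=-i\langle\hat\gamma^{-1/2}V\psi_0|\hat\gamma^{1/2}c\rangle .
\end{equation}
We integrate and apply the Cauchy--Schwarz inequality. With the emission
probability $P_T=\int_0^T\|\hat\gamma^{1/2}c\|^2dt$,
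\begin{equation}
|1-\langle\psi_0(T)|\psi(T)\rangle|^2
\le P_T\int_0^T\!\|\hat\gamma^{-1/2}V\psi_0\|^2dt .
\end{equation}
This covers adiabatic passage, frequency noise and a time-dependent $H_0$.

For Eq.~(\ref{eq:main}), we consider a steady scattering state at energy
$E=k^2/m$. It is a sum of components $e^{-i(E+\nu)t}$, where $\nu$ runs over
integer combinations of the drive frequencies. Only the $\nu=0$ component has an
incident wave. With an overbar for the time average, define
\begin{equation}
\psi_E=\overline{e^{iEt}\psi},\qquad J=\overline{e^{iEt}V^\dagger c}.
\end{equation}
Equation~(\ref{eq:psi}) gives $(E-H_0)\psi_E=J$, so that
\begin{equation}
\psi_E=e^{i\delta_0}\phi+G^+J,\qquad G^+=(E+i0-H_0)^{-1}.
\label{eq:LS}
\end{equation}
At large $r$, with ${\cal N}=\sqrt{m/\pi k}$, the open-channel radial functions
are
\begin{align}
e^{i\delta_0}\phi&\to\frac{\cal N}{2i}\left(S_0e^{ikr}-e^{-ikr}\right),\\
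G^+J&\to-\pi{\cal N}e^{i(kr+\delta_0)}\langle\phi|J\rangle .
\end{align}
The coefficient of the outgoing wave is therefore
\begin{equation}
S=S_0-2\pi i\,e^{i\delta_0}\langle\phi|J\rangle .
\label{eq:S}
\end{equation}
The incident flux is $({\cal N}^2/4)(2k/m)=1/2\pi$, so
$P=2\pi\,\overline{\|\hat\gamma^{1/2}c\|^2}$. Terms with different $\omega_j$
average to zero, so
${\cal C}=2\pi\,\overline{\|\hat\gamma^{-1/2}V\phi\|^2}$. Hence
\begin{equation}
|\langle\phi|J\rangle|^2
=\left|\overline{e^{iEt}\langle\hat\gamma^{-1/2}V\phi|
\hat\gamma^{1/2}c\rangle}\right|^2
\le\frac{\cal C}{2\pi}\frac{P}{2\pi}.
\end{equation}
With Eq.~(\ref{eq:S}), this is the first inequality of Eq.~(\ref{eq:main}). The
second is flux conservation, since the remainder $1-|S|^2-P$ leaves in sidebands
or other partial waves and cannot be negative. Photon recoil is included by
giving $V_j$ its plane-wave factor and extending the average to the
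center-of-mass position. The bound on $K_2$ follows from $f=(S-1)/2ik$ and
$K_2=2\pi(1-|S|^2)/mk$.

Next we show that the bound is attained. Let one field couple $\ket{e}$ to a
short-ranged state, $V_1=\ket{e}\bra{v}$, so that
${\cal C}=2\pi|\langle v|\phi\rangle|^2/\gamma_e$. Further fields may couple
$\ket{e}$ to distinct stable bound states of $H_0$ orthogonal to $v$. The problem
is static in a rotating frame. Solving for those bound states gives
$(\Delta'+i\gamma_e/2)c=\langle v|\psi_E\rangle$, with a real effective detuning
$\Delta'$. We insert Eq.~(\ref{eq:LS}) with $J=vc$, and use
$\bra{v}G^+\ket{v}=\Lambda-i{\cal C}\gamma_e/2$ with $\Lambda$ real. For
$y=2(\Delta'-\Lambda)/\gamma_e$, the result is
\begin{equation}
\frac{S}{S_0}=1-\frac{2i{\cal C}}{y+i(1+{\cal C})},\quad
P=\frac{4{\cal C}}{y^2+(1+{\cal C})^2},
\label{eq:circle}
\end{equation}
the line shape of Bohn and Julienne~\cite{Bohn}. Both inequalities in
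Eq.~(\ref{eq:main}) are then equalities. The boundary of the disk is traced as
$y$ runs over the real line. An interior point lies on the circle with the
smaller constant ${\cal C}'=|S-S_0|^2/(1-|S|^2)$.

To obtain Eq.~(\ref{eq:w}), set $\rho=|\langle g_1|\phi\rangle|^2$ and
$G=\bra{g_1}G^+\ket{g_1}$. Then ${\rm Im}\,G=-\pi\rho$ and
${\cal C}=\pi\rho\Gamma/2$. A displacement $\Sigma$ corresponds to
$J=\Sigma\ket{g_1}\langle g_1|\psi_E\rangle$, and Eqs.~(\ref{eq:LS})
and~(\ref{eq:S}) give
\begin{equation}
\frac{S}{S_0}=1-\frac{2\pi i\rho\Sigma}{1-\Sigma G}
=\frac{1-\Sigma G^*}{1-\Sigma G}.
\end{equation}
This map is invertible, so it defines $\Sigma$ for any protocol. It yields
\begin{equation}
|S-S_0|^2=\frac{4\pi^2\rho^2|\Sigma|^2}{|1-\Sigma G|^2},\quad
1-|S|^2=\frac{2\pi\rho\,w}{|1-\Sigma G|^2}.
\label{eq:ratio}
\end{equation}
Substitution in Eq.~(\ref{eq:main}) gives Eq.~(\ref{eq:w}), that is,
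$w\Gamma\ge4s^2+w^2$. The smaller root is Eq.~(\ref{eq:wmin}). Since $w_{\min}$
decreases with $\Gamma$, so does $w_{\min}\Gamma=4s^2+w_{\min}^2$. Multiplying
$\Gamma$ by any factor above one therefore divides $w_{\min}$ by at least that
factor.

For two fields with one- and two-photon detunings $\Delta_e$ and $\delta_2$, the
displacement is known to be~\cite{Wu,Jie,He}
\begin{equation}
\Sigma=\frac{\Omega_1^2/4}{\Delta_e+i\gamma_e/2-\Omega_2^2/4\delta_2}.
\label{eq:lambda}
\end{equation}
It has ${\rm Im}\,\Sigma^{-1}=2/\Gamma$, which is equality in Eq.~(\ref{eq:w}).

As a check, we evaluate $G$ in the model of Ref.~\cite{Jag}, where $a_{bg}<0$.
Let $x=k|a_{bg}|$ and $D=[2\mu_B(B-B_\infty)-E]/W$, with $B_\infty$ the resonant
field. That model has $x\cot\delta_0=D/(1+D)$, and a displacement replaces $D$ by
$D+\Sigma/W$. The pole of $S$ lies at $\Sigma=1/G$, which gives
\begin{equation}
G=-\frac{1}{W}\,\frac{D+(1+D)x^2+ix}{D^2+(1+D)^2x^2}.
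\end{equation}
The real part reduces to the broad and narrow shift functions of Ref.~\cite{Jag}
in their respective limits. With this $G$, Eq.~(\ref{eq:circle}) reproduces the
optical phase shift used there to fit the measured spectra.

\subsection{Effective range and dressed resonance}

Write $\phi={\cal N}\sin\delta_0\,u$, so that $R=\bra{u}\Pi\ket{u}$ and
${\cal C}\le m\Gamma R\sin^2\delta_0/2k$. From $S=(q+ik)/(q-ik)$ and
$|q_0-ik|^2=k^2/\sin^2\delta_0$, we find
\begin{equation}
\frac{|S-S_0|^2}{1-|S|^2}=\frac{|q-q_0|^2\sin^2\delta_0}{-k\,{\rm Im}\,q}.
\end{equation}
Equation~(\ref{eq:main}) then gives Eq.~(\ref{eq:q}).

The Wronskian of the light-off solutions at neighboring energies gives Bethe's
formula~\cite{Bethe},
\begin{equation}
\frac{\partial q_0}{\partial k^2}=\int_0^\infty\left(\bar u^2-|u|^2\right)dr .
\end{equation}
Here $\bar u=\sin(kr+\delta_0)/\sin\delta_0$, and $|u|^2$ is summed over all
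channels. On resonance and at threshold, $\bar u=1$ and the left side is $r_e/2$.
The open-channel part of $u$ equals $\bar u$ for $r>b$. The weight in the closed
channels, plus that in the open channel inside $b$, is therefore $b-r_e/2$. Since
$R$ is a part of this weight, Eq.~(\ref{eq:R}) follows. The last step is the
reasoning behind Wigner's causality bound~\cite{Bethe}.

For the dressed resonance, we add
$(\Omega_r/2)(\ket{g_1}\bra{g_3}+{\rm h.c.})$ to $H_0$ in the rotating frame. We
assume that $\ket{g_3}$ has no other coupling in $H_0$. Its detuning at momentum
$k$ is $d_k=d+k^2/m$. An optical field of Rabi frequency $\Omega$ and detuning
$\Delta$ displaces it by $\Sigma_3=\Omega^2/(4\Delta+2i\gamma_e)$. The stationary
amplitudes obey $(d_k-\Sigma_3)c_3=\Omega_rc_1/2$, so $\ket{g_1}$ is displaced by
$\Omega_r^2/4(d_k-\Sigma_3)$.

The light-off value $\Sigma_0=\Omega_r^2/4d_k$ is real, and the bias field is
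adjusted to cancel it at threshold. The optical part is
$\Sigma=\Sigma_0\Sigma_3/(d_k-\Sigma_3)$, or
\begin{equation}
\frac1\Sigma=\frac{1}{\kappa\Sigma_3}-\frac{1}{\Sigma_0},\qquad
\kappa=\frac{\Omega_r^2}{4d_k^2}.
\end{equation}
Thus ${\rm Im}\,\Sigma^{-1}=2/\kappa\Gamma$ with $\Gamma=\Omega^2/\gamma_e$,
which is Eq.~(\ref{eq:dressed}). Scanning $\Delta$ traces the whole enlarged
circle.

On resonance, $\partial q_0/\partial D=1/|a_{bg}|$ and
$\partial\Sigma_0/\partial E=-\kappa$, which give $r_e=-2(1+\kappa)R^*$. The
weight of $\ket{g_1}$ in $u$ is $R^*$, and that of $\ket{g_3}$ is $\kappa R^*$.

There are three practical requirements. Collision energies must be small compared
with $|d|$ for $\kappa$ to be nearly constant. With the light on,
$|c_3/c_1|^2=\kappa|1+\Sigma/\Sigma_0|^2$, so the effective range stays
comparable to its light-off value only for
$|\Sigma|$ up to about $|\Sigma_0|=\sqrt\kappa\,\Omega_r/2$. Finally, an
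intrinsic width $\gamma_3$ of $\ket{g_3}$ adds $|c_3/c_1|^2\gamma_3$ to $w$.

\subsection{Degenerate gas}

Let the boson fields $\hat g({\bf r})$ and $\hat e({\bf r})$ annihilate molecules
in $\ket{g_1}$ and $\ket{e}$. The light-off Hamiltonian $H_0$ of the atoms and
$g_1$ molecules is arbitrary. The optical coupling is
$\frac12\int[\Omega_1({\bf r},t)\hat e^\dagger\hat g+{\rm h.c.}]\,d^3r$, and all
remaining terms commute with $\hat g$. Then
\begin{equation}
i\partial_t\hat g=[\hat g,H_0]+\hat F,\qquad\hat F=\Omega_1^*\hat e/2 .
\end{equation}
We define $\bar\Sigma=\langle\hat g^\dagger\hat F\rangle/n_g$, with
$n_g=\langle\hat g^\dagger\hat g\rangle$. This is the displacement that best
reproduces the action of the light in mean square, and $\bar\Sigma=\Sigma$
whenever $\hat F$ acts as $\Sigma\hat g$. The emission rate per unit volume is
${\cal R}=\gamma_e\langle\hat e^\dagger\hat e\rangle
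=4\langle\hat F^\dagger\hat F\rangle/\Gamma$. Completing the square gives
\begin{equation}
{\cal R}=\frac4\Gamma\left[n_g|\bar\Sigma|^2+
\langle(\hat F-\bar\Sigma\hat g)^\dagger(\hat F-\bar\Sigma\hat g)\rangle\right].
\end{equation}
The last term is nonnegative, which proves the local bound. With several excited
states, $\hat F=\sum_j\Omega_j^*\hat e_j/2$. The Cauchy--Schwarz inequality then
gives $\langle\hat F^\dagger\hat F\rangle\le\Gamma{\cal R}/4$, and the bound is
unchanged.

For Eq.~(\ref{eq:many}), the fields are plane waves. The field $\Omega_1$ is on
for $0<t<T$, and $\Omega_2$ stays on afterward. We assume that the $e$ and $g_2$
molecules are initially absent and move without collisions. For each pair
momentum ${\bf p}$, their Heisenberg--Langevin equations~\cite{Gardiner} are
linear:
\begin{align}
i\partial_t\hat e_{\bf p}&=\left(\epsilon_e-\frac{i\gamma_e}{2}\right)
\hat e_{\bf p}+\frac{\Omega_2}{2}\hat g_{2{\bf p}}
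+\frac{\Omega_1(t)}{2}\hat g_{\bf p}+\hat\xi_{\bf p},\nonumber\\
i\partial_t\hat g_{2{\bf p}}&=\epsilon_2\,\hat g_{2{\bf p}}
+\frac{\Omega_2}{2}\hat e_{\bf p}.
\end{align}
The rotating-frame energies $\epsilon_{e,2}({\bf p})$ include the Doppler and
recoil shifts, and $\hat g_{\bf p}(t)$ is the full interacting operator.

We apply these equations to the initial state $\ket{\Psi}$, purified if it is
mixed. The vacuum noise $\hat\xi_{\bf p}$ and the initial $e$ and $g_2$ operators
annihilate it. Define
\begin{equation}
\ket{g_{\bf p}(\omega)}=\int_0^Tdt\,e^{i\omega t}\hat g_{\bf p}(t)\ket{\Psi},
\end{equation}
and define $\ket{e_{\bf p}(\omega)}$ in the same way over $t>0$. The homogeneous
solutions decay, so the Fourier transform gives
\begin{equation}
\tfrac12\Omega_1\ket{e_{\bf p}(\omega)}
=\Sigma_{\bf p}(\omega)\ket{g_{\bf p}(\omega)}.
\end{equation}
Here $\Sigma_{\bf p}$ is Eq.~(\ref{eq:lambda}) with
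$\Delta_e=\omega-\epsilon_e$ and $\delta_2=\omega-\epsilon_2$. By Parseval's
theorem,
\begin{equation}
N_{sc}=\frac4\Gamma\sum_{\bf p}\int\frac{d\omega}{2\pi}\,
|\Sigma_{\bf p}(\omega)|^2\,\|g_{\bf p}(\omega)\|^2 .
\end{equation}
The nonnegative weights $\|g_{\bf p}(\omega)\|^2/2\pi$ sum to
$\int_0^TN_g\,dt$. Normalizing them defines the spectrum in the main text and
gives Eq.~(\ref{eq:many}).

The local bound can be written in terms of Tan's contact $C$. For a gas in
equilibrium near a broad resonance, with $|a|\gg|a_{bg}|$, it is known that
$N_g=R^*C/4\pi$~\cite{Werner}. A uniform shift $s$ changes $1/a$ by $-mR^*s$, and
each emission removes two atoms. For a gas that stays close to equilibrium at the
shifted resonance, the atom loss rate therefore obeys
\begin{equation}
-\dot N\ge\frac{2\,C\,[\delta(1/a)]^2}{\pi m^2R^*\Gamma}.
\end{equation}
Inserting equality in Eq.~(\ref{eq:q}) into the known relation
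$-\dot N=C\,{\rm Im}(1/a)/\pi m$~\cite{Braaten} gives the same value for small
loss.

\subsection{Determination of the intensity gains}

All inputs are published values, and the comparisons use the same single-line
model as the experiments. We take $\gamma_e=2\pi\times11.8$~MHz and
$2\mu_B=2\pi\times2.8$~MHz/G. Rabi frequencies are written
$\Omega_j=2\pi c_j\sqrt{I_j}$~MHz, with $I_j$ in mW/mm$^2$. We compare
intensities at the atoms rather than beam powers.

For the shifted narrow resonance of Ref.~\cite{Jag}, $\Omega_1=2.6\,\gamma_e$ and
$c_1=5.45$ give $I_1=32$. The quoted $I_2$ is 4000, so $1+I_2/I_1=127$. This
raises $\Gamma/2\pi$ from 80~MHz to 10.1~GHz. For $s=2\pi\times5.9$~MHz,
Eq.~(\ref{eq:wmin}) gives $w/2\pi=1.8$~MHz and 14~kHz, respectively. The second
value is reached at a detuning of 5.1~GHz. At zero energy, a resonance with
induced width $w$ varies ${\rm Re}\,a$ by $\pm a_{bg}W/w$, and here
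$W=2\pi\times0.28$~MHz.

In Ref.~\cite{Arun}, $\Omega_1=0.5\,\gamma_e$, $\Omega_2=2.2\,\gamma_e$,
$c_1=4.4$ and $c_2=1.26$. These give $I_1=1.8$ and $I_2=425$, a factor of 237.
Part of this gain is available while keeping frequency tuning about the dark
point. The choice $\Omega_1=\Omega_2$ at the same total intensity raises $\Gamma$
by a factor of 18, and roughly doubles the effective range.

For the lifetime measurement of Ref.~\cite{Jag}, $\Omega_1=0.65\,\gamma_e$ gives
$\Gamma=2\pi\times5.0$~MHz. Since $|\Sigma G|\ll1$ there, Eq.~(\ref{eq:ratio})
makes the loss rate proportional to the average of $w$. With one field,
$w\le\Gamma$. At equal densities, the 800-fold longer lifetime then implies
$\langle w\rangle\le\Gamma/800$. Equation~(\ref{eq:w}) limits the rms
displacement to $\Gamma/\sqrt{3200}=2\pi\times88$~kHz, or about 30~mG.

\end{document}
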